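\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Hc}{\mathcal H}
\newcommand{\hg}{\hat g}
\newcommand{\hu}{\hat u}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{\mathcal N}
\newcommand{\En}{\mathcal E}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Rr}{\mathcal R}
\begin{document}

\title{Nonlinear stability of interacting cosmic fluids in decelerating power--law Friedmann--Robertson--Walker models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that energy and momentum exchange can make a decelerating power--law universe, $a=t^\alpha$, nonlinearly stable to the future. The sources are any number of perfect fluids with linear equations of state, moving together or with independent velocities. Space is a three--torus, and the perturbations have no symmetry and may carry vorticity. We give an explicit algebraic criterion under which nearby solutions of the full Einstein equations stay smooth, are future geodesically complete, and return to the power--law solution. For two fluids with $0<\omega_1<\omega_2<1$, every linearly stable scaling solution of the Friedmann equations with $3/5<\alpha<2/3$ becomes nonlinearly stable once the drag between the fluids exceeds an explicit value. For comoving fluids we find stable dust--radiation, phantom--dust and vacuum--radiation universes, which together cover $3/5<\alpha<1$ apart from $\alpha=2/3$.
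\end{abstract}
\maketitle

\section{Introduction}

Cosmological observations call for several matter components, and only their total energy--momentum has to be conserved. Energy exchange between components allows scaling solutions, in which all densities fall at the same rate. Barrow and Clifton~\cite{BC} analyzed flat Friedmann--Robertson--Walker (FRW) models with an exchange linear in the densities. Cataldo, Mella, Minning and Saavedra~\cite{CMMS} classified the power--law solutions $a=t^\alpha$ with two interacting fluids $p_i=\omega_i\rho_i$. They found that for $\omega_1<\omega_2$ the flat solutions have positive densities exactly when
\begin{equation}\label{window}
\omega_1<\gamma<\omega_2,\qquad \gamma=\frac{2}{3\alpha}-1,
\end{equation}
and they discussed these solutions as late--time attractors. Phase space studies with more components can be found in Ref.~\cite{multi}.

These are statements about homogeneous universes. An attractor of the Friedmann equations need not attract inhomogeneous solutions, and the difficulty is greatest when the expansion decelerates. Sound waves then have an infinite conformal time in which to steepen, and on compact slices they cannot disperse. For a test fluid on a torus, Fajman, Ofner, Oliynyk and Wyatt~\cite{FOOW} proved stability when $0<\omega<1-2/(3\alpha)$, which requires $\alpha>2/3$. A single self--gravitating fluid has $\omega=\gamma$ and never meets this condition, and numerical work indicates that it forms shocks~\cite{Marshall}.

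There are two recent positive results for the full Einstein equations that are close to ours. Bernhardt~\cite{Bernhardt} proved stability for $2/3<\alpha<1$ when a scalar field drives the expansion. Bernhardt, Fajman and Wyatt~\cite{BFW} reached $\alpha=2/3$ with a polytropic fluid whose sound speed tends to zero. To our knowledge, no flat FRW universe with compact slices and $\alpha<2/3$ has been proved stable. Nor has any such decelerating universe whose only sources are fluids with linear equations of state.

The aim of this paper is to show that interactions provide both. Exchange rates of order $H$ damp sound by additional powers of the scale factor. We compute these powers, and we prove that the solution is nonlinearly stable if it is stable within the FRW class and every fluid mode decays faster than the inverse conformal time.

Section II states the criterion and Section III proves it. Sections IV and V apply it to the solutions of Ref.~\cite{CMMS}.

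\section{Field equations for interacting fluids}

\subsection{Covariant interactions}

Consider $n$ fluids with $\rho_i>0$ and $p_i=\omega_i\rho_i$, where the $\omega_i$ are arbitrary constants. They are grouped into $m$ \emph{streams}, and the fluids in a stream $A$ share a four--velocity $u_A$. Thus $m=n$ describes independent fluids and $m=1$ a comoving mixture. Let $\rho_A$ and $p_A$ be the sums over a stream, and put $W_A=\rho_A+p_A$ and $\chi_{AB}=-g(u_A,u_B)$. With $8\pi G=1$ the field equations are
\begin{align}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}&=T_{\mu\nu}=\sum_A\left(W_Au_{A\mu}u_{A\nu}+p_Ag_{\mu\nu}\right),\label{einstein}\\
u_A\cdot\nabla\rho_i+(1+\omega_i)\rho_i\,\nabla\cdot u_A&=Q_i\qquad(i\in A),\label{energy}\\
W_A\nabla_{u_A}u_A+\nabla p_A+(u_A\cdot\nabla p_A)u_A&=F_A=\sum_BD_{AB}\,(u_B-\chi_{AB}u_A).\label{momentum}
\end{align}
The transfer rates $Q_i$ and drag coefficients $D_{AB}$ are smooth functions of the densities and of the $\chi_{AB}$. We impose two requirements on them. The first is total conservation,
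\begin{equation}\label{cons}
\sum_A(Q_Au_A+F_A)=0,\qquad Q_A=\sum_{i\in A}Q_i .
\end{equation}
The second is that they are homogeneous of degree $3/2$ in the densities, so that they introduce no time scale.

The couplings $Q=H(b_1\rho_1+b_2\rho_2)$ of Refs.~\cite{BC,CMMS} belong to this class when $H$ is read as $\sqrt{\rho/3}$, with $\rho=\sum_i\rho_i$. In a flat FRW universe this is the Hubble rate.

\subsection{Flat power--law interacting cosmologies}

Let $h_0$ be any constant metric on $\mathbb T^3=\mathbb R^3/(2\pi\mathbb Z)^3$. A power--law solution has metric $-dt^2+t^{2\alpha}h_0$, all fluids at rest, $H=\alpha/t$ and $\rho_i=3H^2\Omega_i$ with constants $\Omega_i>0$. The field equations reduce to
\begin{equation}\label{bg}
\sum_i\Omega_i=1,\qquad\sum_i\omega_i\Omega_i=\gamma,\qquad \frac{Q_i}{H\rho_i}=q_i:=3(\omega_i-\gamma).
\end{equation}
We take $0<\alpha<1$ and use the conformal time $\tau=t^{1-\alpha}/(1-\alpha)$. Then $a\propto\tau^\beta$ and $\Hc=aH=\beta/\tau$, where
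\begin{equation}
\beta=\frac{\alpha}{1-\alpha}=\frac{2}{1+3\gamma}.
\end{equation}
A prime will denote $\partial_\tau$.

\subsection{Damping rates and the stability criterion}

The following constant matrices, evaluated on the power--law solution, measure the damping of densities and of velocities:
\begin{equation}\label{ML}
M_{ii'}=-\frac1H\frac{\partial(Q_i/\rho_i)}{\partial\ln\rho_{i'}},\qquad
(Lv)_A=\Big(1-3\gamma-\frac{Q_A}{HW_A}\Big)v_A+\sum_B\frac{D_{AB}}{HW_A}(v_A-v_B).
\end{equation}
Write $\mathbf 1=(1,\dots,1)$. Homogeneity, Eq.~(\ref{cons}) at equal velocities, and the part of Eq.~(\ref{cons}) linear in the velocities give, respectively,
\begin{equation}\label{ids}
M\mathbf 1=-\frac q2,\qquad\sum_i\Omega_iM_{ii'}=\Omega_{i'}q_{i'},\qquad\sum_AW_A(Lv)_A=(1-3\gamma)\sum_AW_Av_A .
\end{equation}

For each stream let $r_A$ be the column vector with entries $1+\omega_i$, and $\ell_A$ the row vector with entries $\omega_i\rho_i/W_A$, for $i\in A$. All other entries are zero. The sound speed of the stream is given by $c_A^2=\ell_Ar_A$. Define
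\begin{equation}\label{zeta}
\zeta_A=\frac12\Big(\frac{\ell_AMr_A}{c_A^2}+L_{AA}\Big),\qquad
\Pi_C=1-\sum_A\frac{r_A\ell_A}{c_A^2},\qquad \Pi_Fy=y-\Big(\sum_i\Omega_iy_i\Big)\mathbf 1 .
\end{equation}
Both $\Pi_C$ and $\Pi_F$ are projections. Let $M_C$ be $\Pi_CM$ restricted to the range of $\Pi_C$, and define $M_F$ in the same way from $\Pi_F$.

As we shall see, these quantities are decay rates per $e$--fold. The rate is $\zeta_A$ for sound in stream $A$. The eigenvalues of $L$ govern vortical motions, those of $M_C$ govern changes of composition at fixed pressure, and those of $M_F$ govern flat FRW perturbations. Set
\begin{equation}\label{sigmastar}
\sigma_*=\beta\,\min\{\zeta_A,\ \mathrm{Re\,spec}\,L,\ \mathrm{Re\,spec}\,M_C\}.
\end{equation}
If every stream is a single fluid, $M_C$ is absent.

For a perturbed solution we keep $a$, $H$ and $\Hc$ as the background functions of $\tau$ and write
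\begin{equation}\label{vars}
g=a^2\hg,\qquad \rho_i=3H^2\Omega_ie^{\delta_i},\qquad au_A=\hu_A=\sqrt{1+|v_A|^2}\,e_0+v_A^Ie_I .
\end{equation}
Here $\hg$ has lapse $N$, shift $X$ and spatial metric $h$. Its orthonormal frame is $e_0=N^{-1}(\partial_\tau-X^j\partial_j)$, $e_I=(h^{-1/2})_I^j\partial_j$.

\begin{theorem}\label{main}
Consider a power--law solution with $0<\alpha<1$ and $W_A>0$, whose sound speeds $c_A$ are distinct and lie in $(0,1)$. Assume that
\begin{equation}\label{crit}
\mathrm{Re\,spec}\,M_F>0\qquad\mbox{and}\qquad\sigma_*>1 .
\end{equation}
Fix $t_0>0$ and $1<\sigma<\min(\sigma_*,\beta)$. Then there are an integer $s$ and constants $\lambda,C>0$ with the following property.

Take smooth initial data on $\mathbb T^3$ (metric, second fundamental form, densities and velocities) that satisfy the Einstein constraints. Suppose that their $H^{s+1}$ distance $\eps_0$ from the power--law data at $t_0$ is sufficiently small. Then they develop into a smooth solution of Eqs.~(\ref{einstein})--(\ref{momentum}) on $[\tau(t_0),\infty)\times\mathbb T^3$ which is future causally geodesically complete. For some constant metric $h_\infty$,
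\begin{align}
\|\partial_x\hg\|_{L^\infty}+\|\partial_x\delta\|_{L^\infty}+\|v\|_{W^{1,\infty}}&\le C\eps_0\,\tau^{-\sigma},\\
\|\hg-(-d\tau^2+h_\infty)\|_{L^\infty}+\|\delta\|_{L^\infty}&\le C\eps_0\,\tau^{-\lambda}.
\end{align}
\end{theorem}

By Eq.~(\ref{ids}), $1-3\gamma$ is always an eigenvalue of $L$. Hence $\sigma_*\le2\beta-2$, and the criterion can hold only for $\alpha>3/5$. For one fluid without interaction, $\beta\zeta>1$ is exactly the condition $\omega<1-2/(3\alpha)$ of Ref.~\cite{FOOW}.

Admissible data are plentiful. The constraints can be solved algebraically for one density and one velocity, so all the remaining data may be perturbed freely.

\section{Evolution of inhomogeneous perturbations}

We now prove Theorem~\ref{main}, using three ideas from earlier work. The gauge is of the conformal wave type used by Oliynyk~\cite{Oliynyk}, which builds on Ref.~\cite{Ringstrom}. Spatial averages are treated separately, with the help of the gauge conditions, as in Refs.~\cite{FOOW,Bernhardt,BFW}. High derivatives are allowed to grow and are controlled by interpolation, as in work on big bang singularities~\cite{FRS}. This lets us analyze the coupled metric and fluids one Fourier mode at a time.

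\subsection{The reduced equations}

Let $\hat\Gamma^\mu$ be the contracted Christoffel symbols of $\hg$. We impose
\begin{equation}\label{gauge}
\hat\Gamma^\mu=2\Hc\,(\hg^{\mu0}+\delta^\mu_0).
\end{equation}
With $\phi=\ln a$,
\[
R_{\mu\nu}=\hat R_{\mu\nu}-2\hat\nabla_\mu\hat\nabla_\nu\phi+2\partial_\mu\phi\,\partial_\nu\phi-(\hat\Box\phi+2\Hc^2\hg^{00})\hg_{\mu\nu}.
\]
Moreover, $\hat R_{\mu\nu}$ equals $-\frac12\hg^{\kappa\lambda}\partial_\kappa\partial_\lambda\hg_{\mu\nu}+\hat\nabla_{(\mu}\hat\Gamma_{\nu)}$ up to terms quadratic in $\partial\hg$. The gauge condition gives
\[
\hat\nabla_{(\mu}\hat\Gamma_{\nu)}-2\hat\nabla_\mu\hat\nabla_\nu\phi=\Hc\hg'_{\mu\nu}+2\Hc'\delta^0_{(\mu}\hg_{\nu)0},\qquad
\hat\Box\phi+2\Hc^2\hg^{00}=\Hc'\hg^{00}-2\Hc^2 .
\]
Put $U=(\delta,v)$ and $Z=(\hg,U)$, and let $Z_0=(\hg_0,0)$ be the background value. The Einstein equations become
\begin{equation}\label{wave}
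\hg''-\mathsf b^j\partial_j\hg'-\mathsf b^{jl}\partial_j\partial_l\hg+\frac{2\beta}{\tau}N^2\hg'=\mathcal Q(\hg)(\partial\hg,\partial\hg)+\frac{\mathcal G(Z)}{\tau^2}.
\end{equation}
Here $\mathsf b^j=2X^j$, $\mathsf b^{jl}=N^2h^{jl}-X^jX^l$, $\mathcal Q$ is a quadratic form, and
\[
\mathcal G_{\mu\nu}=2N^2\tau^2\Big[T_{\mu\nu}-\tfrac12Tg_{\mu\nu}-2\Hc'\delta^0_{(\mu}\hg_{\nu)0}-2\Hc^2\delta^0_\mu\delta^0_\nu+(\Hc'\hg^{00}-2\Hc^2)\hg_{\mu\nu}\Big].
\]
This is a smooth function of $Z$ alone, with $\mathcal G(Z_0)=0$. Its spatial components are a scalar multiple of $h_{jl}$ plus $O(|v|^2)$.

With $\hat\Pi_A=\hg^{-1}+\hu_A\otimes\hu_A$, the fluid equations are
\begin{align}
\hu_A\cdot\partial\delta_i+(1+\omega_i)\hat\nabla\cdot\hu_A&=\Hc\Big(\frac{Q_i}{H\rho_i}-q_i\hu_A^0\Big),\label{fl1}\\
(\hat\nabla_{\hu_A}\hu_A)^\mu+\hat\Pi_A^{\mu\nu}\ell_A\partial_\nu\delta&=-\Hc\Big(1-\frac{3(1+\gamma)p_A}{W_A}\Big)\hat\Pi_A^{\mu0}+\Hc\sum_B\frac{D_{AB}}{HW_A}(\hu_B-\chi_{AB}\hu_A)^\mu .\label{fl2}
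\end{align}
The coefficients, including $\ell_A$, are now evaluated on the perturbed state. By homogeneity, $Q_i/(H\rho_i)$ and $D_{AB}/(HW_A)$ depend only on $U$. Solving for $U'$ we obtain
\begin{equation}\label{fluid}
U'+\mathcal A^j(Z)\partial_jU=\mathcal C(Z)\partial\hg+\frac{\mathcal F(Z)}{\tau},
\end{equation}
with smooth coefficients and $\mathcal F(Z_0)=0$. On the background $Q_A=3H[(1+\gamma)p_A-\gamma W_A]$, and therefore
\begin{equation}\label{DF}
\partial_U\mathcal F(Z_0)=-\beta\,\mathrm{diag}(M,\ L\otimes 1_3).
\end{equation}
At $v=0$, and with $\xi_I=e_I^jk_j$, the symbol acts on a variation $(\dot\delta,\dot v)$ by
\begin{equation}\label{symbol}
(\mathcal A^jk_j+X^jk_j)(\dot\delta,\dot v)=N\Big(\sum_Ar_A\,\xi\cdot\dot v_A,\ \ \xi\,\ell_A\dot\delta\Big).
\end{equation}

The system (\ref{fluid}) is symmetrizable. To see this, freeze the coefficients in the principal part of Eqs.~(\ref{fl1}) and (\ref{fl2}) for one stream. Let $\dot u\perp\hu$ be the variation of the velocity and let $\pi=\ell\dot\delta$. Then
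\[
\hu\cdot\partial\pi+c^2\partial\cdot\dot u=0,\qquad \hu\cdot\partial\dot u+\hat\Pi\,\partial\pi=0,\qquad \hu\cdot\partial(\Pi_C\dot\delta)=0 .
\]
Hence the current
\[
\hu^\mu\big(\pi^2/c^2+\hg(\dot u,\dot u)+|\Pi_C\dot\delta|^2\big)+2\pi\dot u^\mu
\]
is conserved, and its time component is positive definite for small $v$. Summing over the streams gives a smooth positive symmetric matrix $\mathcal S(Z)$ for which every $\mathcal S\mathcal A^j$ is symmetric.

Thus Eqs.~(\ref{wave}) and (\ref{fluid}) form a symmetric hyperbolic system for $(\hg,\partial\hg,U)$. Such a system has a unique local smooth solution. The solution continues as long as it stays bounded in $C^1$ and takes values in a compact subset of the domain of the coefficients~\cite{Taylor}.

We choose $N=1$ and $X=0$ initially and determine $\hg'_{0\mu}$ from Eq.~(\ref{gauge}). The fluid equations and Eq.~(\ref{cons}) imply $\nabla^\mu T_{\mu\nu}=0$. By the Bianchi identity, the violation of Eq.~(\ref{gauge}) then obeys a homogeneous linear wave equation, and the constraints make its initial data vanish. This standard argument~\cite{Ringstrom} shows that the gauge condition and the full Einstein equations hold throughout.

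On any fixed time interval the usual energy estimate keeps the solution $O(\eps_0)$--close to the background. We may therefore start from a time $\tau_1\ge1$ as large as we wish.

\subsection{Norms and growth of high derivatives}

A bar denotes the coordinate average over $\mathbb T^3$ and a tilde the remainder, so that $\hg=\bar g+\tilde g$. By $\bar N,\bar X,\bar h$ we mean the lapse, shift and spatial part of $\bar g$. Define
\begin{align*}
\Nn_r&=\|\tilde g\|_{H^r}+\|\tilde g'\|_{H^{r-1}}+\|\tilde\delta\|_{H^r}+\|v\|_{H^r},\\
\Zz&=|\bar\delta|+|\bar N-1|+|\bar X|+\tau|\bar g'|,\\
\En^2&=\|\hg-\hg_0\|_{H^s}^2+\sum_{|\mathbf m|\le s}\int\Big[\tau^2\big(|\partial^{\mathbf m}\hg'|^2+\mathsf b^{jl}\partial_j\partial^{\mathbf m}\hg\cdot\partial_l\partial^{\mathbf m}\hg\big)+\partial^{\mathbf m}U\cdot\mathcal S\,\partial^{\mathbf m}U\Big].
\end{align*}
Here $\|f\|^2_{H^s}=\sum_{|\mathbf m|\le s}\|\partial^{\mathbf m}f\|^2_{L^2}$, with spatial multi--indices $\mathbf m$. Near $Z_0$, the energy $\En$ is equivalent to $\|Z-Z_0\|_{H^s}+\tau\|\partial\hg\|_{H^s}$, with constants independent of $s$.

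Suppose that on $[\tau_1,\tau_2)$
\begin{equation}\label{boot}
\En\le\eps\tau^K,\qquad\Nn_4\le\eps\tau^{-\sigma},\qquad\Zz\le\eps\tau^{-\lambda},\qquad|\bar h-h_0|\le\eps .
\end{equation}
The constants $K$, $s$, $\tau_1$ and $\lambda$ are fixed below, and $\eps$ is then taken small. We shall prove the same four bounds with $\eps$ replaced by $C(\eps_0+\eps^2)$, where $C$ is independent of $\eps$, $\eps_0$ and $\tau_2$.

Since $\sigma>1$, Sobolev embedding and Eq.~(\ref{fluid}) give
\begin{equation}\label{sup}
\|Z-Z_0\|_\infty\le C\eps,\qquad\|\partial Z\|_\infty+\|\partial_x\partial\hg\|_\infty\le C\eps/\tau .
\end{equation}

\begin{lemma}\label{high}
There is a constant $K_0$, independent of $s$, such that $\En'\le(K_0+C_s\eps)\,\En/\tau$.
\end{lemma}

\noindent\emph{Proof.} Apply $\partial^{\mathbf m}$ to Eqs.~(\ref{wave}) and (\ref{fluid}) and integrate the principal terms by parts. The resulting derivatives of $\mathsf b^j$, $\mathsf b^{jl}$, $\mathcal S$ and $\mathcal S\mathcal A^j$ are $O(\eps/\tau)$ by Eq.~(\ref{sup}). Split each lower order term into its linearization at $Z_0$ and a remainder.

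The linearizations have coefficients that are constant in space, so they commute with $\partial^{\mathbf m}$. They have the form $\tau^{-1}\hg'$ and $\tau^{-2}(Z-Z_0)$ in Eq.~(\ref{wave}), which carries the weight $\tau$. They have the form $\partial\hg$ and $\tau^{-1}(Z-Z_0)$ in Eq.~(\ref{fluid}). Each contributes at most a multiple of $\En/\tau$ that is independent of $s$. So do the derivatives of the weight and of $\|\hg-\hg_0\|_{H^s}$.

For the other terms we use the Moser inequalities~\cite{Taylor}:
\begin{align*}
\|f_1f_2\|_{H^s}&\le C_s(\|f_1\|_\infty\|f_2\|_{H^s}+\|f_2\|_\infty\|f_1\|_{H^s}),\\
\|[\partial^{\mathbf m},f_1]f_2\|_{L^2}&\le C_s(\|\partial_xf_1\|_\infty\|f_2\|_{H^{s-1}}+\|f_2\|_\infty\|\partial_xf_1\|_{H^{s-1}}),
\end{align*}
and $\|f(Z)-f(Z_0)\|_{H^s}\le C_s\|Z-Z_0\|_{H^s}$ for smooth $f$. With Eq.~(\ref{sup}), they bound the commutators and remainders in Eq.~(\ref{fluid}) by $C_s\eps\En/\tau$. They bound those in Eq.~(\ref{wave}) by $C_s\eps\En/\tau^2$. In the latter commutators $f_1$ depends only on $\hg$, so $\|\partial_xf_1\|_{H^{s-1}}\le C_s\En/\tau$. \hfill$\square$

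\medskip
Set $K=K_0+1$. For small $\eps$ the lemma gives $\En\le C\eps_0\tau^K$, which improves the first bound in Eq.~(\ref{boot}).

Because $K$ does not depend on $s$, we can now choose $s\ge5$ with $2(\sigma+K)\le(\sigma-1)(s-4)$. Interpolation gives $\Nn_5\le C\Nn_4^{1-\theta}\Nn_s^\theta$ with $\theta=1/(s-4)$, and $\Nn_s\le C\En$. Therefore
\begin{equation}\label{interp}
\Nn_5^2\le C\eps^2\tau^{-2\sigma+2\theta(\sigma+K)}\le C\eps^2\tau^{-\sigma-1}.
\end{equation}

\subsection{Decay of the inhomogeneities}

Let $z(\tau)=(\bar g,\bar\delta)$, with background value $z_0$. Then $|z-z_0|\le C\eps$ and $|z'|\le C\eps/\tau$. Expand Eqs.~(\ref{wave}) and (\ref{fluid}) about the spatially constant state $\hg=\bar g$, $\hg'=\bar g'$, $\delta=\bar\delta$, $v=0$.

The terms of order zero are constant in space, and so are the coefficients of the linear terms. The Taylor remainders $R_g$ and $R_U$ are at least quadratic in $\tilde g,\tilde g',\tilde\delta,v$ and their spatial derivatives. Since $H^3$ is an algebra,
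\begin{equation}\label{rem}
\|R_g\|_{H^3}+\|R_U\|_{H^4}\le C\Nn_5^2 .
\end{equation}

For $k\in\mathbb Z^3\setminus\{0\}$ collect the Fourier coefficients into $Y_k=(|k|\hg_k,\ \hg_k',\ |k|U_k)$. The linear terms that contain a factor $\bar g'$, or a factor $\tau^{-1}(z-z_0)$, are $O(\eps/\tau)Y_k$. Those that come from $\mathcal G$ are $O(\tau^{-2})Y_k$. Hence, uniformly in $k$,
\begin{equation}\label{mode}
Y_k'+i\mathcal P(z,k)Y_k+\frac{B}{\tau}Y_k=O\Big(\frac\eps\tau+\frac1{\tau^2}\Big)Y_k+R_k,
\end{equation}
where $R_k=(0,R_{g,k},|k|R_{U,k})$.

The matrix $\mathcal P$ is smooth and homogeneous of degree one in $k$, and $B$ is constant. Both are block lower triangular for the splitting into metric and fluid variables. Their diagonal blocks are as follows.
\begin{itemize}
\item For $\mathcal P$, they are the first order form of the wave operator in Eq.~(\ref{wave}), and $\mathcal A^jk_j$.
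\item For $B$, they are $\mathrm{diag}(0,2\beta)$ and $\beta\,\mathrm{diag}(M,L\otimes1_3)$.
\end{itemize}
The off--diagonal blocks contain $\mathcal C$ and $\partial_{\hg}\mathcal F$, whose values we shall not need.

By Eq.~(\ref{symbol}) both diagonal blocks of $\mathcal P$ are diagonalizable. The eigenvalues are $-\bar X\cdot k\pm\bar N|\xi|$ for the metric, and $-\bar X\cdot k$ and $-\bar X\cdot k\pm\bar Nc_A(\bar\delta)|\xi|$ for the fluids. For $z$ near $z_0$ the $c_A$ are distinct and lie in $(0,1)$. Thus $\mathcal P=\sum_\kappa\nu_\kappa\Pi_\kappa$, with real eigenvalues $\nu_\kappa$ of constant multiplicity whose gaps are bounded below by a constant times $|k|$. The projections $\Pi_\kappa$ are smooth and homogeneous of degree zero.

We compute $B_\kappa=\Pi_\kappa B\Pi_\kappa$ on the range of $\Pi_\kappa$ at $z=z_0$. By triangularity, its spectrum depends only on the diagonal blocks. There are three cases.
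\begin{enumerate}
\item \emph{Metric waves.} The right and left eigenvectors are $(1,\mp i|\xi|/|k|)$ and $\frac12(1,\pm i|k|/|\xi|)$. Hence $B_\kappa=\beta$.
\item \emph{Sound in stream $A$.} The right and left eigenvectors are $(r_A,\pm c_A\xi/|\xi|)$ and $(\ell_A,\pm c_A\xi/|\xi|)/(2c_A^2)$, with the velocity entry in stream $A$. Hence $B_\kappa=\beta\zeta_A$.
\item \emph{Zero speed.} The projection acts as $\Pi_C$ on $\dot\delta$ and takes the part of each $\dot v_A$ transverse to $\xi$. Hence $B_\kappa=\beta M_C\oplus(\beta L\otimes1_2)$.
\end{enumerate}
Choose $\sigma<\sigma_1<\sigma_2<\min(\sigma_*,\beta)$. By compactness of the unit sphere, all these spectra lie in $\mathrm{Re}>\sigma_2$ for every $k$ and every $z$ near $z_0$.

\begin{lemma}\label{low}
If $\tau_1$ is large and $\eps$ is small then, uniformly in $k\ne0$,
\[
|Y_k(\tau)|\le C\Big(\frac{\tau_1}{\tau}\Big)^{\sigma_1}|Y_k(\tau_1)|+C\int_{\tau_1}^\tau\Big(\frac{u}{\tau}\Big)^{\sigma_1}|R_k(u)|\,du .
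\]
\end{lemma}

\noindent\emph{Proof.} We use the classical normal form for oscillatory systems. Let
\[
B_d=\sum_\kappa B_\kappa,\qquad \mathsf J=\sum_{\kappa\ne\kappa'}\frac{\Pi_\kappa B\Pi_{\kappa'}}{i(\nu_\kappa-\nu_{\kappa'})}.
\]
Then $i[\mathcal P,\mathsf J]=B-B_d$, $|\mathsf J|\le C$ and $|\mathsf J'|\le C\eps/\tau$. For large $\tau_1$ the vector $V=(1+\mathsf J/\tau)Y_k$ has norm comparable to that of $Y_k$, and it obeys
\[
V'+i\mathcal PV+\frac{B_d}{\tau}V=O\Big(\frac\eps\tau+\frac1{\tau^2}\Big)V+O(|R_k|).
\]
Put $E_\kappa(u)=e^{-u(B_\kappa-\sigma_2)}\Pi_\kappa$, which decays exponentially in $u$, and define
\[
P=\sum_\kappa\int_0^\infty E_\kappa^*E_\kappa\,du .
\]
This Hermitian matrix is smooth, homogeneous of degree zero in $k$, and uniformly positive. Also $|P'|\le C\eps/\tau$.

Since $E_\kappa\mathcal P=\nu_\kappa E_\kappa$, the matrix $P\mathcal P$ is Hermitian. Since $E_\kappa(B_d-\sigma_2)=-dE_\kappa/du$,
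\[
PB_d+B_d^*P=2\sigma_2P+\sum_\kappa\Pi_\kappa^*\Pi_\kappa\ge2\sigma_2P .
\]
It follows that
\[
(V^*PV)'\le-\frac{2\sigma_2-C\eps-C/\tau}{\tau}\,V^*PV+C|V||R_k| .
\]
Choose $\tau_1$ and $\eps$ so that the numerator is at least $2\sigma_1$, and integrate. \hfill$\square$

\medskip
The mean velocity is not contained in the $Y_k$. By Eq.~(\ref{fl2}), $v'$ vanishes whenever $v$ and all spatial derivatives vanish, so its expansion has no term of order zero. The terms linear in quantities of zero mean average to zero. Therefore
\[
\bar v'+\frac\beta\tau L\bar v=O(\eps/\tau)\,\bar v+O(\Nn_5^2).
\]
As $\mathrm{Re\,spec}\,\beta L>\sigma_2$, the estimate of Lemma~\ref{low} holds for $\bar v$ as well.

The norm $\Nn_4$ is equivalent to $|\bar v|+(\sum_k|k|^6|Y_k|^2)^{1/2}$. Minkowski's inequality and Eqs.~(\ref{rem}) and (\ref{interp}) now yield
\begin{equation}\label{N4}
\Nn_4\le C\eps_0\tau^{-\sigma_1}+C\eps^2\int_{\tau_1}^\tau\Big(\frac u\tau\Big)^{\sigma_1}u^{-\sigma-1}du\le C(\eps_0+\eps^2)\tau^{-\sigma}.
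\end{equation}
This improves the second bound in Eq.~(\ref{boot}).

\subsection{The spatial averages}

Write $\psi=\bar N-1$ and $\frac\tau2\bar h^{-1}\bar h'=\vartheta+\Sigma$, where $\vartheta$ is a scalar and $\Sigma$ is trace free. Write also $\bar\delta=y+\Delta\mathbf 1$ with $y=\Pi_F\bar\delta$.

We average four sets of equations: the Hamiltonian constraint, the $\delta$ components of Eq.~(\ref{fluid}), the gauge conditions, and the spatial components of Eq.~(\ref{wave}). Terms linear in quantities of zero mean drop out, and an undifferentiated $v$ never appears linearly. The averages thus obey the equations for spatially homogeneous fields at rest, up to quadratic errors.

Multiply the equations by $\tau$ or $\tau^2$ so that they are scale invariant. Let $\Rr$ denote any term of size $O(\Zz^2+\tau^2\Nn_4^2)$. If $\lambda\le\sigma-1$, then $|\Rr|\le C\eps^2\tau^{-2\lambda}$.

The Hamiltonian constraint reads $(1+\vartheta/\beta)^2/\bar N^2=\sum_i\Omega_ie^{\bar\delta_i}+\Rr$. Hence
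\begin{equation}\label{ham}
\vartheta=\beta\,(\psi+\Delta/2)+\Rr .
\end{equation}
Equation (\ref{fl1}) gives $\tau\bar\delta_i'+3(1+\omega_i)\vartheta=-\beta(M\bar\delta)_i+\beta q_i\psi+\Rr$. Using $M\mathbf 1=-q/2$ and Eq.~(\ref{ham}), this becomes
\[
\tau\bar\delta'=-3(1+\gamma)\vartheta\,\mathbf 1-\beta My+\Rr .
\]
The gauge conditions give
\[
3\vartheta-\tau\bar N'/\bar N=2\beta(\bar N^2-1)+\Rr,\qquad \tau\bar X'=-2\beta\bar X+\Rr .
\]
Finally, $\mathcal G_{jl}$ contributes only $\Rr$ to the trace free part of Eq.~(\ref{wave}). Since $3(1+\gamma)\beta=2\beta+2$, we arrive at
\begin{equation}\label{avg}
\begin{aligned}
\tau y'&=-\beta M_Fy+\Rr,\\
\tau\Delta'&=-(\beta+1)(\Delta+2\psi)-\beta\textstyle\sum_i\Omega_i(My)_i+\Rr,\\
\tau\psi'&=\tfrac32\beta\Delta-\beta\psi+\Rr,\\
\tau\bar X'&=-2\beta\bar X+\Rr,\qquad \tau\Sigma'=-(2\beta-1)\Sigma+\Rr .
\end{aligned}
\end{equation}

This system is block triangular. The $(\Delta,\psi)$ block has trace $-(2\beta+1)$ and determinant $4\beta(\beta+1)>0$. By Eq.~(\ref{crit}) and $\beta>3/2$, every eigenvalue of the system has negative real part. Fix $0<\lambda\le\sigma-1$ smaller than the absolute values of these real parts. Variation of constants gives
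\[
|(y,\Delta,\psi,\bar X,\Sigma)|\le C(\eps_0+\eps^2)\tau^{-\lambda}.
\]
Equations (\ref{ham}) and (\ref{avg}) give the same bound for $\vartheta$, $\tau\psi'$ and $\tau\bar X'$, and hence for $\Zz$. In particular $\bar h'$ is integrable, and $|\bar h-h_0|\le C(\eps_0+\eps^2)$. This improves the last two bounds in Eq.~(\ref{boot}).

\subsection{Global existence and completeness}

Take $\eps=4C\eps_0$ with $\eps_0$ small. All the bounds in Eq.~(\ref{boot}) are then strictly improved. By continuity and the continuation criterion, they hold for all $\tau\ge\tau_1$. The decay estimates of the theorem follow by Sobolev embedding, with $h_\infty=\lim\bar h$.

Consider an affinely parametrized future causal geodesic, with covariant spatial momentum $\mathsf p_j$, and let a dot denote the derivative along it. Causality gives $|\dot x|\le C\dot\tau$, and the mass shell relation gives $a^2\dot\tau\le C(|\mathsf p|+a)$. The geodesic equation $\dot{\mathsf p}_j=\frac12a^2\partial_j\hg_{\mu\nu}\dot x^\mu\dot x^\nu$ then implies
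\[
|d\mathsf p/d\tau|\le C\tau^{-\sigma}(|\mathsf p|+a).
\]
Since $\sigma>1$ and $a$ is increasing, Gronwall's inequality gives $|\mathsf p|\le Ca$. Hence $\dot\tau\le C/a$.

The slices are compact, so $\tau\to\infty$ along an inextendible geodesic. Its affine length is therefore at least $C^{-1}\int^\infty a\,d\tau=\infty$. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\section{Specific two--fluid interactions}

Let $n=2$ and assume Eq.~(\ref{window}). For fluids at relative rest write $Q_1=-Q_2=Q(\rho_1,\rho_2)$. The solutions of Ref.~\cite{CMMS} are
\begin{equation}
\Omega_1=\frac{\omega_2-\gamma}{\omega_2-\omega_1},\qquad\Omega_2=\frac{\gamma-\omega_1}{\omega_2-\omega_1},\qquad Q=-fH\rho,\qquad f=3(\omega_2-\omega_1)\Omega_1\Omega_2>0 .
\end{equation}

\subsection{Stability within the FRW class}

The matrix $M_F$ is now a number $\Lambda$. By Eq.~(\ref{ids}), $\sum_i\Omega_i(M\mathbf 1)_i=0$, so $\Lambda=\mathrm{tr}\,M$. Explicitly,
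\begin{equation}\label{Lambda}
\Lambda=q_1+q_2+\frac1H\Big(\frac{\partial Q}{\partial\rho_2}-\frac{\partial Q}{\partial\rho_1}\Big),\qquad M_{11}=\Omega_2\Lambda-\frac f2,\qquad M_{22}=\Omega_1\Lambda+\frac f2 .
\end{equation}
The last two relations follow from Eq.~(\ref{ids}), which gives $\Omega_2M_{22}-\Omega_1M_{11}=f/2$.

For the linear coupling $Q=\sqrt{\rho/3}\,(b_1\rho_1+b_2\rho_2)$, the background requires only $b_1\Omega_1+b_2\Omega_2=-f$. Then $\Lambda=q_1+q_2+b_2-b_1$, so every value of $\Lambda$ occurs for every solution.

Reference~\cite{CMMS} writes the interaction in two ways, $Q=q_1H\rho_1$ and $Q=-q_2H\rho_2$. These agree on the background, but they give $\Lambda=q_2>0$ and $\Lambda=q_1<0$, respectively. Only the first makes the power--law solution an attractor.

\subsection{Two fluids with independent velocities}

Let $0<\omega_1<\omega_2<1$ and $m=2$. We take
\begin{equation}\label{drag}
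\nabla_\nu T_1^{\mu\nu}=-\nabla_\nu T_2^{\mu\nu}=Q\,u_1^\mu+D\,(u_2^\mu-u_1^\mu).
\end{equation}
The transferred energy carries the velocity of the donor fluid, and $D(\rho_1,\rho_2)\ge0$ is a drag coefficient, homogeneous of degree $3/2$. Let $d=D/(H\rho)$ on the background.

Here $D_{12}=D$, $D_{21}=D-Q$ and $c_A^2=\omega_A$. Equation (\ref{ML}) gives $L_{AA}=1-3\gamma+d_A$, where
\[
d_1=\frac{d+f}{(1+\omega_1)\Omega_1},\qquad d_2=\frac{d}{(1+\omega_2)\Omega_2}.
\]
The eigenvalues of $L$ are $1-3\gamma$ and $1-3\gamma+d_1+d_2$. Also $2\zeta_A=M_{AA}+L_{AA}$. Since $2/\beta=1+3\gamma$, the condition $\sigma_*>1$ amounts to $\gamma<1/9$ and $M_{AA}+d_A>6\gamma$.

\begin{corollary}\label{cor1}
Let $0<\omega_1<\gamma<\omega_2<1$, $3/5<\alpha<2/3$ and $\Lambda>0$. With the interaction (\ref{drag}), the power--law solution is nonlinearly stable in the sense of Theorem~\ref{main} if
\begin{equation}\label{twostream}
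\Omega_2\Lambda-\frac f2+\frac{d+f}{(1+\omega_1)\Omega_1}>6\gamma,\qquad
\Omega_1\Lambda+\frac f2+\frac{d}{(1+\omega_2)\Omega_2}>6\gamma .
\end{equation}
In particular, it is stable for every $\Lambda>0$ whenever $d\ge6\gamma(1+\gamma)$. It is also stable without drag when $\Lambda$ is large enough.
\end{corollary}

The first special case follows from $(1+\omega_A)\Omega_A<1+\gamma<2$. Because $\gamma<1/9$, a drag $D\ge\frac{20}{27}H\rho$ suffices throughout the range. This applies, for example, to the law $Q=q_1H\rho_1$ of Ref.~\cite{CMMS}. Neither fluid satisfies the stability condition of Ref.~\cite{FOOW} on its own, since $\alpha<2/3$.

\section{The effective fluid interpretation}

When the two fluids share a velocity they act as one effective fluid, with $p=\gamma\rho$ on the background. Its sound speed is nevertheless not given by $\gamma$, because the composition stays frozen in a rapid compression. Using $\sum_i\Omega_i(\omega_i-\gamma)^2=(\omega_2-\gamma)(\gamma-\omega_1)$, we find
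\begin{equation}
c^2=\gamma+\frac{(\omega_2-\gamma)(\gamma-\omega_1)}{1+\gamma}>\gamma .
\end{equation}
The relaxation of the composition then absorbs sound, as in the classical theory of reacting mixtures~\cite{LL}.

To compute the rate, write $r=(1+\gamma)\mathbf 1+q/3$. The vector $q$ spans the range of $\Pi_F$, so Eq.~(\ref{ids}) gives $Mq=\Lambda q+(\sum_i\Omega_iq_i^2)\mathbf 1$. Moreover
\[
\ell\mathbf 1=\frac{\gamma}{1+\gamma},\qquad\ell q=3(c^2-\gamma),\qquad\sum_i\Omega_iq_i^2=9(1+\gamma)(c^2-\gamma).
\]
Put $x=\Lambda-\frac32(1-\gamma)=\Lambda-3+1/\alpha$ and $\eta=\gamma/c^2<1$. Then
\[
\frac{\ell Mr}{c^2}=(1-\eta)x,\qquad M_C=\Lambda-(1-\eta)x=\tfrac32(1-\gamma)+\eta x,\qquad L=1-3\gamma .
\]
Substitution in Eq.~(\ref{crit}) gives the following result.

\begin{corollary}\label{cor2}
A comoving two--fluid power--law solution with $3/5<\alpha<1$ and $0<c^2<1$ is nonlinearly stable if
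\begin{equation}\label{onestream}
\Lambda>0,\qquad(1-\eta)\,x>6\gamma,\qquad\eta\,x>3\gamma-1 .
\end{equation}
For each such solution these inequalities hold on a nonempty open interval of $\Lambda$.
\end{corollary}

Indeed, for $\gamma\ge0$ the second inequality implies the other two and holds for large $\Lambda$. For $\gamma<0$ all three hold at $x=0$. We now specialize to the three examples of Ref.~\cite{CMMS}.

\subsection{Dust--radiation interaction}

For $\omega_1=0$ and $\omega_2=1/3$ we have $c^2=4\gamma/[3(1+\gamma)]$ and $1-\eta=(1-3\gamma)/4$. The solutions with $3/5<\alpha<2/3$ are stable if
\begin{equation}
\Lambda>3-\frac1\alpha+\frac{4(2-3\alpha)}{2\alpha-1}.
\end{equation}
The solution with equal dust and radiation densities has $\alpha=7/11$, and it is stable for $\Lambda>58/21$.

\subsection{Phantom--dust interaction}

For $\omega_1=-4/3$ and $\omega_2=0$ we have $c^2=\alpha/2-1/3$ and $\eta=-2/\alpha$. The solutions with $2/3<\alpha<1$ are stable if
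\begin{equation}
\frac{4-6\alpha}{\alpha+2}<\Lambda-3+\frac1\alpha<2\alpha-1 .
\end{equation}
The left inequality already implies $\Lambda>0$.

\subsection{Interaction between vacuum energy and radiation}

For $\omega_1=-1$ one has $c^2=\omega_2$. Take $\omega_2=1/3$ and the law $Q=q_1H\rho_1$, which describes a vacuum energy decaying as $a^{-2/\alpha}$ and has no further free parameter. Then $\Lambda=4-2/\alpha$, $x=1-1/\alpha$ and $\eta=2/\alpha-3$.

The second inequality in Eq.~(\ref{onestream}) becomes $5\alpha^2-5\alpha+1>0$. The other two hold for $2/3<\alpha<1$. This universe is therefore nonlinearly stable for
\begin{equation}
\frac{5+\sqrt5}{10}<\alpha<1 .
\end{equation}

\section{Discussion}

We have given a criterion for the nonlinear future stability of decelerating power--law universes filled with interacting perfect fluids. It applies to any number of fluids and to any scale invariant interaction of the form (\ref{energy})--(\ref{cons}), and checking it requires only the eigenvalues of a few constant matrices. It turns a large part of the homogeneous solutions of Ref.~\cite{CMMS} into attractors of the full Einstein equations. It also lowers the expansion exponent at which stability on a torus is known, from the value $2/3$ of Ref.~\cite{BFW} to any value above $3/5$.

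The number $3/5$ has a simple origin. Internal forces cannot damp the total momentum, so a common rotational velocity decays as $\tau^{-(2\beta-2)}$ whatever the interaction. This is integrable in conformal time only for $\alpha>3/5$. Sound waves impose no universal bound of this kind, because drag and energy exchange can damp them as strongly as required.

Our conditions are sufficient, and we have not proved nonlinear instability when $\sigma_*\le1$. The theorem also excludes streams with equal sound speeds, and streams with sound speed zero or one. In particular, dust is covered when it moves with another component, but not when it forms a stream of its own. Curved backgrounds and the range $\alpha\ge1$ are not treated here.

\end{document}
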